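\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{Tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\allowdisplaybreaks

\begin{document}

\title{\bf Rare events of log-concave measures are translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
Let $X$ be an isotropic log-concave random vector in $\R^n$, for instance a uniform point in a convex body, and let $\Lambda^*$ be its Cram\'er transform. We prove that for every $b$-Lipschitz function $f$ the quantity $\log\E e^{f(X)}$ is given by
\[
\sup_{z\in\R^n}\big\{\E f(X+z)-\Lambda^*(z)\big\},
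\]
up to a factor $1\pm\eps$ in front of $\Lambda^*$ and an additive error $O_\eps(1+b^2\log(e+n/b^2))$. The order of the error is optimal. This identifies the exact large deviation rate of any $1/r_n$-Lipschitz statistic of any sequence of isotropic convex bodies, at all speeds $s_n$ with $s_n\log(e+n/s_n)=o(r_n^2)$. In particular, we determine the large deviations of the Euclidean norm and of an annealed random projection at all speeds $o(n)$. No symmetry or product structure is assumed.
\end{abstract}

\section{Introduction and main results}

By Klartag's central limit theorem \cite{K07}, typical projections of all isotropic convex bodies look alike. Their large deviations do not, and since the work of Gantert, Kim and Ramanan \cite{GKR} on $\ell_p^n$ balls much effort has gone into computing them. Multidimensional projections of these balls were treated by Alonso-Guti\'errez, Prochno and Th\"ale \cite{APT18}, and $\ell_q$-norms by Kabluchko, Prochno and Th\"ale \cite{KPT}. Johnston, Kabluchko and Prochno \cite{JKP} found the rate function for the random projected distribution of the cube. In their theorem, an atypical direction consists of a few large coordinates placed on a typical background.

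These results rest on representations by independent random variables. Kim, Liao and Ramanan \cite{KLR} allow general distributions, but they assume a large deviation principle for the Euclidean norm, which has to be verified case by case. The speed of that principle was linked to the Kannan--Lov\'asz--Simonovits conjecture in \cite{APT21}. For general convex bodies there are now strong inequalities: this conjecture has been proved (see \cite{BK,BKL}), and so has the comparison of weak and strong moments \cite{Zhang}. They hold up to constant factors and therefore do not yield rate functions.

In this paper we find the rate functions for arbitrary log-concave measures. Let $X$ be log-concave in $\R^n$ and isotropic, that is, centered with identity covariance. Put
\[
\Lambda(\theta):=\log\E e^{\langle\theta,X\rangle},\qquad
\Lambda^*(z):=\sup_{\theta\in\R^n}\big\{\langle\theta,z\rangle-\Lambda(\theta)\big\}.
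\]
The function $\Lambda^*$ records the large deviations of the one-dimensional projections of $X$. We show that an event which is substantially more likely than Gaussian concentration would allow can occur in only one way: $X$ looks like a typical copy of itself translated by some vector $z$, and the price is $\Lambda^*(z)$. Some restriction on the event is needed. For a standard Gaussian vector, the event $|X|\le\sqrt n/2$ has speed $n$ and is not produced by any translation.

\subsection{Main results}

We write $H(\nu|\mu)$ for relative entropy and $W$ for the Kantorovich distance $W_1$. The letter $C$ denotes universal constants, whose values may change from line to line. We abbreviate
\[
L(t):=\log(e+n/t),\qquad t>0.
\]

\begin{thmalpha}\label{thm:A}
Let $X$ be an isotropic log-concave random vector in $\R^n$ with law $\mu$, and let $\eps\in(0,1)$.
\begin{enumerate}
\item[(i)] If $f:\R^n\to\R$ is $b$-Lipschitz and $\Delta:=C\eps^{-3}(1+b^2L(b^2))$, then
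\begin{align*}
\log\E e^{f(X)}&\le\sup_{z\in\R^n}\big\{\E f(X+z)-(1-\eps)\Lambda^*(z)\big\}+\Delta,\\
\log\E e^{f(X)}&\ge\sup_{z\in\R^n}\big\{\E f(X+z)-(1+\eps)\Lambda^*(z)\big\}-\Delta.
\end{align*}
\item[(ii)] If $p\ge64/\eps^2$ and $\nu$ is a probability measure with $H(\nu|\mu)\le p$, then there is a random vector $Z$, independent of $X$, such that
\[
\E\Lambda^*(Z)\le(1+\eps)p,\qquad W\big(\nu,\mathrm{Law}(X+Z)\big)^2\le C\eps^{-3}pL(p).
\]
\end{enumerate}
\end{thmalpha}

Part (ii) applies to $\mu$ conditioned on any event of probability at least $e^{-p}$. Note that the distance from $\nu$ to $\mu$ itself can be of order $p$. Part (i) gives the following general large deviation principle (LDP). From now on, $X_n$ is an arbitrary isotropic log-concave vector in $\R^n$ with Cram\'er transform $\Lambda_n^*$, and $n$ may run through a subsequence.

\begin{thmalpha}\label{thm:B}
Let $(M,d)$ be a separable metric space and let $F_n:\R^n\to M$ be $1/r_n$-Lipschitz. Assume that $s_n\to\infty$ and
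\begin{equation}\label{eq:range}
s_n\log(e+n/s_n)=o(r_n^2).
\end{equation}
For $y\in M$ and $\delta>0$ set
\[
J_n(y,\delta):=\frac1{s_n}\inf\big\{\Lambda_n^*(z):\ \E\,d(F_n(X_n+z),y)<\delta\big\}.
\]
Then, for every $y\in M$,
\begin{equation}\label{eq:local}
\lim_{\delta\downarrow0}\liminf_{n\to\infty}\frac{-1}{s_n}\log\Pro\big[d(F_n(X_n),y)<\delta\big]
=\lim_{\delta\downarrow0}\liminf_{n\to\infty}J_n(y,\delta),
\end{equation}
and the same holds with $\limsup$ on both sides.

If the two right-hand sides have a common value $I(y)$ for every $y$, then $F_n(X_n)$ satisfies a weak LDP at speed $s_n$ with rate function $I$. If $F_n(X_n)$ is exponentially tight, for instance if $M$ is compact, then this condition is necessary and sufficient for the full LDP.
\end{thmalpha}

Proposition~\ref{prop:optimal} shows that the logarithm in $\Delta$ is needed and that $o$ cannot be replaced by $O$ in \eqref{eq:range}. For the Euclidean norm and for random projections, the method covers every speed $o(n)$.

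\begin{thmalpha}\label{thm:C}
Assume that $s_n\to\infty$ and $s_n=o(n)$.
\begin{enumerate}
\item[(i)] Suppose that $s_n^{-1}\inf\{\Lambda_n^*(z):|z|\ge u\sqrt n\}\to R(u)$ for all $u\ge0$, where $R$ is finite, continuous and not identically zero. Then $|X_n|/\sqrt n$ satisfies an LDP at speed $s_n$ with the good rate function
\[
I(x)=R\big(\sqrt{x^2-1}\big)\quad(x\ge1),\qquad I(x)=+\infty\quad(x<1).
\]
\item[(ii)] Let $\Theta_n$ be uniform on $\mathbb S^{n-1}$ and independent of $X_n$. If $y_n>0$ and
\[
s_n=\inf_{z\in\R^n}\Big\{\Lambda_n^*(z)+\frac{y_n^2}{2(1+|z|^2/n)}\Big\},
\]
then $\log\Pro[\langle X_n,\Theta_n\rangle\ge y_n]=-(1+o(1))s_n$.
\end{enumerate}
\end{thmalpha}

Thus, at speeds $o(n)$, the hypothesis of \cite{KLR} can be read off from the heaviest one-dimensional marginal. Part (ii) treats, for all convex bodies, the regime that occurs for $\ell_p^n$ balls with $p<2$ in \cite{GKR}. Principles at speed $n$, such as that of \cite{JKP}, are outside the range of Theorem~\ref{thm:C}.

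Theorem~\ref{thm:B} also applies to symmetric $N\times N$ matrices whose entries on and above the diagonal form an isotropic log-concave vector, with arbitrary dependence. After division by $\sqrt N$, it covers the spectral measure at all speeds $o(N^2)$ and the largest eigenvalue at all speeds $o(N/\log N)$.

The closest earlier result is due to Augeri \cite{Aug}. For the product measures with density proportional to $\exp(-\sum_i|x_i|^\alpha)$, $0<\alpha\le2$, she proved an LDP for a class of functionals whose deviations are created by translations. Her work builds on that of Borell and Ledoux on Wiener chaos, and it explains the theorem of Bordenave and Caputo \cite{BC} on Wigner matrices. Theorem~\ref{thm:A}(i) also resembles the mean-field approximations of Chatterjee and Dembo \cite{CD} and Eldan \cite{El18}. These concern product measures and require $\nabla f$ to have low complexity. Here $f$ only has to be Lipschitz.

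The proof has three steps. In Section~\ref{sub:dec}, a maximum likelihood problem splits $\mu$ into pieces that are both log-concave and subgaussian. In Section~\ref{sub:rigid} we show that any two such pieces are nearly translates of each other. In Section~\ref{sub:count} we show that there are so few distinct translations that a union bound loses nothing on the exponential scale. We use two results from recent preprints without proof: the logarithmic Sobolev inequality of \cite{OAI} and the quadratic variance bound of \cite{CK,Let}. They are stated as Propositions~\ref{prop:lsi} and~\ref{prop:third}.

\section{Notation and Preliminaries}

We write $|\cdot|$ for the Euclidean norm and $\tau_z\nu$ for the translate of a measure $\nu$ by $z$. Log-concave measures on $\R^n$ are assumed to have a density; see \cite{BGVV} for their standard properties. A probability measure $\nu$ with mean $z$ is \emph{$a$-subgaussian} if
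\[
\int e^{\langle\theta,x-z\rangle}\,\nu(\dd x)\le e^{a|\theta|^2/2}\qquad\text{for all }\theta\in\R^n.
\]
The distance $W(\nu,\nu')$ is the supremum of $\int f\,\dd\nu-\int f\,\dd\nu'$ over $1$-Lipschitz $f$. It is convex in each argument.

Our large deviation terminology is that of \cite{DZ}. If the left-hand side of \eqref{eq:local} and its $\limsup$ version agree for all $y$, then a weak LDP holds with their common value as rate function. A full LDP forces them to agree. An exponentially tight sequence with a weak LDP satisfies the full LDP. See \cite[Theorems 4.1.11, 4.1.18 and Lemma 1.2.18]{DZ}.

We use the chain rule and the data processing inequality for relative entropy, as well as
\begin{equation}\label{eq:DV}
\int\psi\,\dd\nu\le H(\nu|\mu)+\log\int e^\psi\,\dd\mu .
\end{equation}
For isotropic log-concave $\mu$, the function $\Lambda^*$ is convex and non-negative, and $\Lambda^*(0)=0$. Borell's lemma gives $\Lambda(\theta)\le1$ for $|\theta|\le1/C$. Together with \eqref{eq:DV}, this shows that if $\nu$ has mean $z$, then
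\begin{equation}\label{eq:mean}
|z|/C-1\le\Lambda^*(z)\le H(\nu|\mu).
\end{equation}

\begin{proposition}[\cite{OAI}]\label{prop:lsi}
There is a universal constant $\kappa$ such that every $a$-subgaussian log-concave probability measure $\lambda$ on $\R^n$ satisfies $\mathrm{Ent}_\lambda(g^2)\le2\kappa a\int|\nabla g|^2\,\dd\lambda$ for all smooth compactly supported $g$.
\end{proposition}

We need only its consequence by Herbst's argument \cite[Section 5.1]{Led} and \eqref{eq:DV}. For $b$-Lipschitz $f$ and any probability measure $\nu$,
\begin{equation}\label{eq:herbst}
\log\int e^f\,\dd\lambda\le\int f\,\dd\lambda+\frac{\kappa ab^2}2,\qquad W(\nu,\lambda)\le\sqrt{2\kappa aH(\nu|\lambda)}.
\end{equation}

\begin{proposition}[{\cite{CK,Let}; see \cite[Section 2]{KL}}]\label{prop:third}
If $X$ is isotropic and log-concave in $\R^n$, then $\mathrm{Var}|X|^2\le8n$. Moreover, $\sum_{j,k}(\E X_iX_jX_k)^2\le8$ for every $i$.
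\end{proposition}

\section{Proof of Theorem \ref{thm:A}}

\subsection{Splitting into subgaussian pieces}\label{sub:dec}

In this subsection $\mu$ is any log-concave probability measure and $a>0$. Given a probability measure $q$ on $\R^n$, define
\[
\phi_z(x):=e^{-|x-z|^2/(2a)},\qquad\Phi(x):=\int\phi_z(x)\,q(\dd z),\qquad\mu_z(\dd x):=\frac{\phi_z(x)}{\Phi(x)}\,\mu(\dd x).
\]
Then $\mu=\int\mu_z\,q(\dd z)$. The function $-\log\Phi$ is non-negative and grows at most quadratically, which justifies the integrations below. Let
\[
S:=\{z:\mu_z(\R^n)=1\},\qquad D(z):=H(\mu_z|\mu)\quad(z\in S).
\]
The first assertion of the next lemma is the classical optimality condition for maximum likelihood mixtures \cite{Lin}, also familiar from rate-distortion theory.

\begin{lemma}\label{lem:dec}
One can choose $q$ so that $\mu_z(\R^n)\le1$ for all $z$ and $q(S)=1$. This choice has the following properties.
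\begin{enumerate}
\item[(i)] For $z\in S$, the measure $\mu_z$ is log-concave and $a$-subgaussian with mean $z$. For $z,w\in S$ we have $W(\mu_z,\mu_w)\le\sqrt\kappa\,|z-w|$.
\item[(ii)] For every $w\in\R^n$ and every Borel set $E\subset S$ with $q(E)>0$,
\[
\frac1{q(E)}\int_E\Big(D(z)-\frac{|z-w|^2}{2a}\Big)q(\dd z)\le\log\frac1{q(E)}.
\]
\item[(iii)] Let $H(\nu|\mu)<\infty$, and let $\pi$ be the second marginal of the probability measure
$P_\nu(\dd x,\dd z):=\frac{\phi_z(x)}{\Phi(x)}\nu(\dd x)q(\dd z)$. Then
\[
H(\pi|q)\le H(\nu|\mu),\qquad W\Big(\nu,\int\mu_z\,\pi(\dd z)\Big)\le\sqrt{2\kappa aH(\nu|\mu)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Maximize $\int\log\Phi\,\dd\mu$ over all sub-probability measures $q$. This set is vaguely compact. The functional is finite at $\delta_0$, and it is upper semicontinuous by Fatou's lemma. So a maximizer exists, and it clearly has mass one. Comparing it with $(1-t)q+t\delta_z$ gives
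\[
\int\frac1t\log\Big(1+t\Big(\frac{\phi_z}\Phi-1\Big)\Big)\dd\mu\le0,\qquad0<t\le\tfrac12.
\]
The integrand is bounded below and increases to $\phi_z/\Phi-1$ as $t\downarrow0$. Hence $\mu_z(\R^n)\le1$. Since $\int\mu_z(\R^n)\,q(\dd z)=1$, we get $q(S)=1$.

(i) The function $\Phi/\phi_z$ is a mixture of exponentials of affine functions. It is therefore log-convex, and $\mu_z$ is log-concave. Next,
\[
\int e^{\langle\theta,x-z\rangle-a|\theta|^2/2}\,\mu_z(\dd x)=\mu_{z+a\theta}(\R^n)\le1.
\]
For $z\in S$ this forces the mean to be $z$ and proves that $\mu_z$ is $a$-subgaussian. It follows that
\begin{equation}\label{eq:pyth}
\int\log\frac{\phi_z}{\phi_w}\,\dd\mu_z=\frac{|z-w|^2}{2a},\qquad z\in S,\ w\in\R^n.
\end{equation}
If $w\in S$, the left-hand side is $H(\mu_z|\mu_w)$, and \eqref{eq:herbst} gives the bound on $W$.

(ii) Let $\nu:=q(E)^{-1}\int_E\mu_z\,q(\dd z)$, so that $\nu\le\mu/q(E)$. By \eqref{eq:pyth}, the left-hand side in (ii) equals $\int\log(\phi_w/\Phi)\,\dd\nu$. By Jensen's inequality, this is at most $\log(\mu_w(\R^n)/q(E))$.

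(iii) Write $P_\nu(\dd x,\dd z)=\nu_z(\dd x)\pi(\dd z)$. The chain rule gives
\[
H(\nu|\mu)=H(P_\nu|P_\mu)=H(\pi|q)+\int H(\nu_z|\mu_z)\,\pi(\dd z).
\]
Now apply \eqref{eq:herbst} to each $\mu_z$, and use convexity of $W$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Subgaussian pieces are translates of each other}\label{sub:rigid}

The first main ingredient is a dimension-free rigidity property.

\begin{proposition}\label{prop:rigid}
Let $\mu$ be isotropic and log-concave, and let $a\ge1$. If $\nu_1,\nu_2$ are $a$-subgaussian with means $z_1,z_2$, then
\[
W(\tau_{-z_1}\nu_1,\tau_{-z_2}\nu_2)^2\le Ca\big(1+H(\nu_1|\mu)+H(\nu_2|\mu)\big).
\]
\end{proposition}

We begin with the case of equal means, where isotropy is not needed.

\begin{lemma}\label{lem:rigid}
Let $\mu$ be log-concave, and let $\nu_1,\nu_2$ be centered and $a$-subgaussian. Then
\[
W(\nu_1,\nu_2)\le5\sqrt{\kappa a}\,\Big(\sqrt{H(\nu_1|\mu)}+\sqrt{H(\nu_2|\mu)}\Big).
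\]
\end{lemma}

\begin{proof}
We may assume that $H_i:=H(\nu_i|\mu)$ is finite. Apply Lemma~\ref{lem:dec} with parameter $2a$, and let $\pi_i$ be the measure associated with $\nu_i$ in part (iii). Since $\nu_i$ is centered and $a$-subgaussian,
\[
\int e^{|z|^2/(8a)}\frac{\Phi(x)}{\phi_0(x)}\,P_{\nu_i}(\dd x,\dd z)
=\iint\exp\Big(\frac{\langle x,z\rangle}{2a}-\frac{|z|^2}{8a}\Big)\nu_i(\dd x)\,q(\dd z)\le1.
\]
Jensen's inequality and \eqref{eq:DV} now give
\[
\frac1{8a}\int|z|^2\,\pi_i(\dd z)\le\int\log\frac{\phi_0}\Phi\,\dd\nu_i\le H_i+\log\mu_0(\R^n)\le H_i.
\]
By parts (iii) and (i) of Lemma~\ref{lem:dec},
\[
W(\nu_1,\nu_2)\le2\sqrt{\kappa aH_1}+2\sqrt{\kappa aH_2}+\sqrt\kappa\iint|z-w|\,\pi_1(\dd z)\pi_2(\dd w).
\]
The claim follows because $2+\sqrt8\le5$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Write $z_2-z_1=\ell v$ with $\ell\ge0$ and $|v|=1$, and consider the map $(x,u)\mapsto x-z_1-uv$. Let $\mu',\nu_1',\nu_2'$ be the images under this map of
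\[
\mu\otimes\mathrm{Unif}[-1,\ell+1],\qquad\nu_1\otimes\mathrm{Unif}[-1,1],\qquad\nu_2\otimes\mathrm{Unif}[\ell-1,\ell+1].
\]
Then $\mu'$ is log-concave. Each $\nu_i'$ is centered and $2a$-subgaussian, and $W(\nu_i',\tau_{-z_i}\nu_i)\le1$. By data processing,
\[
H(\nu_i'|\mu')\le H(\nu_i|\mu)+\log(1+\ell/2).
\]
Finally, $\ell\le C(1+H(\nu_1|\mu)+H(\nu_2|\mu))$ by \eqref{eq:mean}. Lemma~\ref{lem:rigid}, applied to $\mu',\nu_1',\nu_2'$, completes the proof.
\end{proof}

\subsection{Counting the translations}\label{sub:count}

From now on, $X$ is isotropic and log-concave with law $\mu$. The second main ingredient concerns the level sets of $\Lambda^*$.

\begin{proposition}\label{prop:cover}
For $1\le t\le p$, the set $\{\Lambda^*\le p\}$ can be covered by at most $2e^t$ Euclidean balls of radius $Cp\sqrt{L(t)/t}$.
\end{proposition}

The proof requires two lemmas. The first is the only source of the logarithm in Theorem~\ref{thm:A}. It uses Eldan's stochastic localization \cite{El13} and refines the Gaussian comparison argument of Eldan and Lehec \cite{EL}.

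\begin{lemma}\label{lem:trunc}
There is a universal constant $C_1\ge1$ with the following property. For every $h\ge1$ one can write $X=Y+R$ on some probability space, where $Y$ is centered and $C_1L(h)$-subgaussian, and $\E|R|^2\le C_1h$.
\end{lemma}

\begin{proof}
The conclusion passes to weak limits by tightness and Fatou's lemma, so we may assume that $\mu$ has compact support. Let $\rho_t$ be the probability measure proportional to $\exp(\langle\theta_t,x\rangle-\langle Q_tx,x\rangle/2)\,\mu(\dd x)$, with mean $x_t$ and covariance $A_t$. Here $\theta_0=0$, $Q_0=0$ and
\[
\dd\theta_t=G_t\,\dd B_t+G_t^2x_t\,\dd t,\qquad\dd Q_t=G_t^2\,\dd t,\qquad G_t:=(\mathrm{Id}+A_t)^{-1/2},
\]
where $B$ is a standard Brownian motion. The coefficients are smooth and bounded functions of $(\theta_t,Q_t)$, so the solution exists for all time. Each $\rho_t$ is log-concave. As in \cite{El13}, It\^o's formula gives $\E\rho_t=\mu$, $\dd x_t=A_tG_t\,\dd B_t$ and
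\[
\dd A_t=\int(x-x_t)^{\otimes2}\langle x-x_t,G_t\,\dd B_t\rangle\,\rho_t(\dd x)-A_tG_t^2A_t\,\dd t.
\]

Put $m:=\lceil2L(h)\rceil$ and $T:=1/(16m)$. Let $\lambda_i$ be the eigenvalues of $A_t$. Let $\chi_{ijk}$ be the third moments of the isotropic image of $\rho_t$ in a corresponding eigenbasis. The drift of $\tr A_t^m$ is at most
\[
\frac m2\sum_{i,j,k}\frac{\lambda_i^{m-1}-\lambda_j^{m-1}}{\lambda_i-\lambda_j}\,\frac{\lambda_i\lambda_j\lambda_k}{1+\lambda_k}\,\chi_{ijk}^2
\le\frac{m^2}2\sum_{i,j,k}(\lambda_i^m+\lambda_j^m)\chi_{ijk}^2\le8m^2\tr A_t^m,
\]
by Proposition~\ref{prop:third}. (The quotient is read as a derivative if $\lambda_i=\lambda_j$.) Hence $\E\tr A_t^m\le ne^{m/2}$ for $t\le T$. If $P_t$ denotes the spectral projection of $A_t$ for the interval $[0,e]$, then
\begin{equation}\label{eq:bad}
\E\tr(\mathrm{Id}-P_t)\le\E\tr\big((\mathrm{Id}-P_t)A_t\big)\le e^{1-m}\,\E\tr A_t^m\le eh,\qquad t\le T.
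\end{equation}

Let $\bar P:=T^{-1}\int_0^TP_t\,\dd t$, and let $\Pi$ be its spectral projection for $[1/2,1]$. Then
\[
Q_T\ge\tfrac T4\bar P\ge\tfrac T8\Pi,\qquad\E\tr(\mathrm{Id}-\Pi)\le2\,\E\tr(\mathrm{Id}-\bar P)\le2eh.
\]
Given $B$, sample $X$ from $\rho_T$, and set
\[
Y:=\int_0^TP_tA_tG_t\,\dd B_t+\Pi(X-x_T).
\]
By Pr\'ekopa's theorem, the marginal of $\rho_T$ on the range of $\Pi$ is $T/8$-strongly log-concave. So, given $B$, the second term is centered and $8/T$-subgaussian. The first term is a martingale with quadratic variation at most $eT\,\mathrm{Id}$. Thus $Y$ is centered and $(128m+1)$-subgaussian.

The remainder is
\[
R=\int_0^T(\mathrm{Id}-P_t)A_tG_t\,\dd B_t+(\mathrm{Id}-\Pi)(X-x_T).
\]
Its two terms are orthogonal. By \eqref{eq:bad}, the first has second moment at most $Teh$. The second has second moment
\[
\E\tr\big((\mathrm{Id}-\Pi)A_T\big)\le e\,\E\tr(\mathrm{Id}-\Pi)+\E\tr\big((\mathrm{Id}-P_T)A_T\big)\le Ch.\qedhere
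\]
\end{proof}

The second lemma replaces the Gaussian shift inequality. Passing to the sum and the difference of two independent copies is a device from \cite{SSZ}.

\begin{lemma}\label{lem:shift}
Let $K=-K$ be closed and convex with $\mu(K)>0$, and let $x_K:=\E[X\mid X\in K]$. Then
\[
\mu\Big(\frac{z+x_K}2+2K\Big)\ge\mu(K)e^{-\Lambda^*(z)},\qquad z\in\R^n.
\]
\end{lemma}

\begin{proof}
Let $X'$ be an independent copy of $X$. Given $X+X'$, the vector $(X-X')/2$ has an even log-concave density, and $X$ is a translate of it. By Anderson's inequality \cite{And},
\[
\Pro[X\in K\mid X+X']\le\Pro[X-X'\in2K\mid X+X'].
\]
The function $V(x):=-\log\mu(x+2K)$ is proper, convex and lower semicontinuous. For every $\theta$,
\begin{align*}
\mu(K)e^{\langle\theta,x_K\rangle+\Lambda(\theta)}
&\le\E\big[\mathbf 1_{\{X\in K\}}e^{\langle\theta,X+X'\rangle}\big]
\le\E\big[\mathbf 1_{\{X-X'\in2K\}}e^{\langle\theta,X+X'\rangle}\big]\\
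&\le\E\big[\mathbf 1_{\{X-X'\in2K\}}e^{2\langle\theta,X'\rangle}\big]
=\E e^{2\langle\theta,X'\rangle-V(X')}\le e^{V^*(2\theta)}.
\end{align*}
The first step is Jensen's inequality. The third uses $uv\le(u^2+v^2)/2$ and the symmetry between $X$ and $X'$. Taking Legendre transforms gives $V(x)\le\Lambda^*(2x-x_K)-\log\mu(K)$.
\end{proof}

We now argue with disjoint translates, as in the Pajor--Talagrand proof of the dual Sudakov inequality. See \cite{MMP} for that inequality and for related covering estimates.

\begin{proof}[Proof of Proposition \ref{prop:cover}]
By convexity, $\{\Lambda^*\le p\}\subset\frac pt\{\Lambda^*\le t\}$, so we may assume that $p=t$. Put $r:=C\sqrt{tL(t)}$ and $N:=\lfloor2e^t\rfloor+1$. Suppose that $z_1,\dots,z_N\in\{\Lambda^*\le t\}$ have mutual distances greater than $8r$. Define
\[
K:=\big\{x:\ |\langle x,z_i-z_j\rangle|\le r|z_i-z_j|\text{ for all }i\ne j\big\}.
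\]
Lemma~\ref{lem:trunc} with $h=t$ shows that, for $C$ large enough,
\[
1-\mu(K)\le2N^2e^{-r^2/(8C_1L(t))}+4C_1t/r^2\le\tfrac12.
\]
The $N$ sets $(z_i+x_K)/2+2K$ are disjoint. By Lemma~\ref{lem:shift}, each has measure at least $e^{-t}/2>1/N$, which is impossible. So a maximal $8r$-separated subset has at most $2e^t$ points, and the balls of radius $8r$ around them form a cover.
\end{proof}

\subsection{Completing the proof}

We combine the two ingredients as follows.

\begin{proposition}\label{prop:key}
Let $0<\delta\le1/8$, $h\ge1$ and $a:=C_2L(h)/\delta^2$, where $C_2\ge 2C_1$ is a sufficiently large universal constant. Let $q$ be given by Lemma~\ref{lem:dec}. Then
\begin{equation}\label{eq:sum}
\int e^{(1-3\delta)D(z)}\,q(\dd z)\le e^{2h/\delta}.
\end{equation}
Moreover, every $a$-subgaussian $\nu$ with mean $z$ satisfies
\begin{equation}\label{eq:translate}
W(\nu,\tau_z\mu)^2\le Ca\big(H(\nu|\mu)+h\big).
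\end{equation}
\end{proposition}

\begin{proof}
For an integer $p\ge h/\delta$ let $S_p:=\{z\in S:p-1<D(z)\le p\}$. By \eqref{eq:mean}, $S_p\subset\{\Lambda^*\le p\}$. Proposition~\ref{prop:cover} with $t=\delta p$ covers $S_p$ by at most $2e^{\delta p}$ balls of radius $r$, where
\[
r^2\le CpL(h)/\delta\le2a\delta p
\]
if $C_2$ is large enough. By Lemma~\ref{lem:dec}(ii), the part of $S_p$ in one ball has $q$-measure at most $e^{1-p+\delta p}$. Hence $q(S_p)\le2e^{1-(1-2\delta)p}$. Outside these sets we have $D\le h/\delta$. The integral in \eqref{eq:sum} is therefore at most
\[
e^{h/\delta}+2e\sum_{p\ge1}e^{-\delta p}\le e^{h/\delta}+2e/\delta\le e^{2h/\delta}.
\]

To prove \eqref{eq:translate}, we first show that $q$ is concentrated near the origin. Let $(X,Z)$ have law $\mu_z(\dd x)q(\dd z)$. Then $\E[X|Z]=Z$, so $\sigma^2:=\E|Z|^2=\E\langle X,Z\rangle$ is finite. Lemma~\ref{lem:dec}(ii) with $E=S$ and $w=0$ bounds the mutual information of $X$ and $Z$:
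\begin{equation}\label{eq:info}
\int D\,\dd q\le\frac{\sigma^2}{2a}.
\end{equation}
Write $X=Y+R$ as in Lemma~\ref{lem:trunc}, with $Y$ and $Z$ conditionally independent given $X$. The mutual information of $Y$ and $Z$ obeys the same bound. Under the product of their laws, the exponential of $\langle Y,Z\rangle/a-C_1L(h)|Z|^2/(2a^2)$ has mean at most one. Thus \eqref{eq:DV} gives
\[
\E\langle Y,Z\rangle\le\frac{\sigma^2}2+\frac{C_1L(h)\sigma^2}{2a}\le\frac34\sigma^2.
\]
It follows that $\sigma^2/4\le\E\langle R,Z\rangle\le\sigma\sqrt{C_1h}$. So $\sigma^2\le16C_1h$, and $\int D\,\dd q\le4h$ by \eqref{eq:info}.

Finally, by convexity of $W$ and Proposition~\ref{prop:rigid},
\[
W(\tau_{-z}\nu,\mu)\le\int\big(W(\tau_{-z}\nu,\tau_{-w}\mu_w)+|w|\big)q(\dd w)\le C\sqrt{a(1+H(\nu|\mu)+4h)}+\sigma .
\]
This proves \eqref{eq:translate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Set $\delta:=\eps/8$. For part (i), apply Proposition~\ref{prop:key} with $h:=\max\{1,b^2\}$. Put
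\[
g(z):=\E f(X+z),\qquad\Delta_0:=(h+ab^2)/\delta\le C\eps^{-3}(1+b^2L(b^2)).
\]
The function $g$ is $b$-Lipschitz. If $\nu$ is $a$-subgaussian with mean $z$, then \eqref{eq:translate} gives
\begin{equation}\label{eq:compare}
\Big|\int f\,\dd\nu-g(z)\Big|\le Cb\sqrt{a(H(\nu|\mu)+h)}\le\delta H(\nu|\mu)+C\Delta_0.
\end{equation}

\medskip\noindent\textbf{Upper bound.}
Let $z\in S$. By \eqref{eq:herbst}, \eqref{eq:compare} and $\Lambda^*(z)\le D(z)$,
\begin{align*}
\log\int e^f\,\dd\mu_z&\le g(z)+\delta D(z)+C\Delta_0\\
&\le\big[g(z)-(1-4\delta)\Lambda^*(z)\big]+(1-3\delta)D(z)+C\Delta_0.
\end{align*}
Bound the bracket by its supremum, exponentiate, and integrate against $q$ using \eqref{eq:sum}.

\medskip\noindent\textbf{Lower bound.}
Define
\[
\Psi(z):=\inf\big\{(1-3\delta)H(\nu|\mu)+b|z-w|:\ w\in\R^n,\ \nu\text{ is $a$-subgaussian with mean }w\big\}.
\]
This function is finite and $b$-Lipschitz. It is also convex. Indeed, let $(Y_0,Y_1)$ be an optimal coupling, for the quadratic cost, of two $a$-subgaussian laws. By H\"older's inequality, $(1-t)Y_0+tY_1$ is $a$-subgaussian. Its mean is affine in $t$. Its entropy relative to the log-concave measure $\mu$ is convex in $t$, by McCann's displacement convexity \cite{McC}.

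Fix $z$ and let $\theta$ be a subgradient of $\Psi$ at $z$, so that $|\theta|\le b$. For $w\in S$,
\[
\Psi(z)+\langle\theta,w-z\rangle\le\Psi(w)\le(1-3\delta)D(w).
\]
Since each $\mu_w$ is $a$-subgaussian, \eqref{eq:sum} yields
\[
\Lambda(\theta)\le\frac{ab^2}2+\log\int e^{\langle\theta,w\rangle}q(\dd w)\le\frac{ab^2}2+\langle\theta,z\rangle-\Psi(z)+\frac{2h}\delta.
\]
Therefore $\Psi(z)\le\Lambda^*(z)+2\Delta_0$. If $\Lambda^*(z)$ is finite, we can thus choose an $a$-subgaussian $\nu$ with some mean $w$ such that
\[
(1-3\delta)H(\nu|\mu)+b|z-w|\le\Lambda^*(z)+3\Delta_0.
\]
By \eqref{eq:DV}, \eqref{eq:compare} and the inequality $1+\delta\le(1+\eps)(1-3\delta)$,
\begin{align*}
\log\E e^{f(X)}&\ge g(z)-b|z-w|-(1+\delta)H(\nu|\mu)-C\Delta_0\\
&\ge g(z)-(1+\eps)\Lambda^*(z)-C\Delta_0.
\end{align*}

\medskip\noindent\textbf{Part (ii).}
Apply Proposition~\ref{prop:key} with $h:=\delta^2p\ge1$. Let $Z$ have the law $\pi$ from Lemma~\ref{lem:dec}(iii). By \eqref{eq:mean}, \eqref{eq:DV} and \eqref{eq:sum},
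\[
\E\Lambda^*(Z)\le\int D\,\dd\pi\le\frac{p+2h/\delta}{1-3\delta}=\frac{1+2\delta}{1-3\delta}\,p\le(1+\eps)p.
\]
Lemma~\ref{lem:dec}(iii) and \eqref{eq:translate} then give
\[
W(\nu,\mu*\pi)\le\sqrt{2\kappa ap}+\int W(\mu_z,\tau_z\mu)\,\pi(\dd z)\le C\sqrt{ap}.
\]
It remains to note that $L(\delta^2p)\le L(p)+2\log(1/\delta)$, so that $a\le C\eps^{-3}L(p)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:B} and \ref{thm:C}}

\subsection{The general large deviation principle}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $y$ and put $\psi_n:=d(F_n(\cdot),y)$. For $t>0$ define
\[
U_n(t):=-\frac1{s_n}\log\E e^{-ts_n\psi_n(X_n)},\qquad
V_n(t):=\inf_z\Big\{t\,\E\psi_n(X_n+z)+\frac{\Lambda_n^*(z)}{s_n}\Big\}.
\]
We apply Theorem~\ref{thm:A}(i) to $f=-ts_n\psi_n$ with $b=ts_n/r_n$. By \eqref{eq:range},
\[
\frac{b^2L(b^2)}{s_n}\le\frac{t^2s_n}{r_n^2}\Big(L(s_n)+\log\Big(1+\frac{r_n^2}{t^2s_n}\Big)\Big)\longrightarrow0.
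\]
Hence $(1-\eps)V_n(t)-o(1)\le U_n(t)\le(1+\eps)V_n(t)+o(1)$ for every $\eps\in(0,1)$. So $U_n(t)$ and $V_n(t)$ have the same lower limit and the same upper limit.

Let $K_n(\delta):=-s_n^{-1}\log\Pro[\psi_n(X_n)<\delta]$. For all $\delta,\delta'>0$, the definitions give
\begin{align*}
\min\{t\delta,K_n(\delta)\}-s_n^{-1}\log2&\le U_n(t)\le t\delta'+K_n(\delta'),\\
\min\{t\delta,J_n(y,\delta)\}&\le V_n(t)\le t\delta'+J_n(y,\delta').
\end{align*}
Take the lower limit in $n$, and then let $\delta'\downarrow0$, $t\to\infty$ and $\delta\downarrow0$, in this order. The two sides of \eqref{eq:local} are seen to equal $\lim_t\liminf_nU_n(t)$ and $\lim_t\liminf_nV_n(t)$, which coincide. The upper limits are treated in the same way. The remaining assertions follow from the facts recalled in Section~2.
\end{proof}

\subsection{Euclidean norms and random projections}

\begin{proof}[Proof of Theorem \ref{thm:C}]
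By Proposition~\ref{prop:third}, for every $z$,
\begin{equation}\label{eq:shell}
\E\Big||X_n+z|-\sqrt{n+|z|^2}\Big|\le\frac{\E\big||X_n|^2-n+2\langle X_n,z\rangle\big|}{\sqrt{n+|z|^2}}\le\frac{\sqrt{8n}+2|z|}{\sqrt{n+|z|^2}}\le4.
\end{equation}

(i) Fix $T>1$ and apply Theorem~\ref{thm:B} to $F_n(x):=\min\{|x|/\sqrt n,T\}$, with $M=[0,T]$ and $r_n=\sqrt n$. Condition \eqref{eq:range} holds because $s_n=o(n)$. By \eqref{eq:shell}, $F_n(X_n+z)$ differs in mean from $\min\{\sqrt{1+|z|^2/n},T\}$ by at most $4/\sqrt n$.

The function $\Lambda_n^*$ is non-decreasing along rays from the origin. So its infimum over an annulus $\{u\le|z|/\sqrt n\le u'\}$ equals its infimum over $\{|z|\ge u\sqrt n\}$. As $R$ is continuous, both limits of $J_n(y,\delta)$ equal $I(y)$. Thus $F_n(X_n)$ satisfies the LDP on $[0,T]$ with rate function $I$.

By convexity of $\Lambda_n^*$, the ratio $R(u)/u$ is non-decreasing, so $I(T)\to\infty$ as $T\to\infty$. Hence $|X_n|/\sqrt n$ is exponentially tight, and the truncation can be removed.

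(ii) Write $s=s_n$ and $y=y_n$. Taking $z=0$ shows that $s\le y^2/2$. Define
\[
\psi(u):=\min\{2s,\,ny^2/(2u^2)\},\qquad f(x):=-\psi(|x|).
\]
The function $\psi$ is constant up to $u_0:=\sqrt{ny^2/(4s)}\ge\sqrt{n/2}$, and beyond this point $|\psi'|\le4s/u_0$. So $f$ is $b$-Lipschitz with $b:=6s/\sqrt n$, and $1+b^2L(b^2)=o(s)$. By \eqref{eq:shell}, $\E f(X_n+z)=-\psi(\sqrt{n+|z|^2})+o(s)$ uniformly in $z$. Since $\inf_z\{\psi(\sqrt{n+|z|^2})+\Lambda_n^*(z)\}=s$, Theorem~\ref{thm:A}(i) gives
\begin{equation}\label{eq:laplace}
\log\E e^{f(X_n)}=-(1+o(1))s.
\end{equation}

Let $\xi$ be the first coordinate of $\Theta_n$. The standard cap estimate reads $\Pro[\xi\ge u]\le e^{-nu^2/2}$. The density of $\xi$ at $v$ is at least $C^{-1}\sqrt n\,(1-v^2)^{n/2}$. Integrating over $[u,u+n^{-1/2}]$ gives $\Pro[\xi\ge u]\ge e^{-nu^2/2-o(s)}$, uniformly for $u\ge0$ with $nu^2\le4s$. With $u=y/|x|$ we obtain, uniformly in $x$,
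\[
e^{-o(s)}\big(e^{f(x)}-e^{-2s}\big)\le\Pro[\langle x,\Theta_n\rangle\ge y]\le e^{f(x)}.
\]
Integrate over the law of $X_n$ and use \eqref{eq:laplace}.
\end{proof}

\subsection{Optimality}

At the boundary of the range \eqref{eq:range} a second mechanism appears: it becomes cheaper to push coordinates that are already large.

\begin{proposition}\label{prop:optimal}
Let $X$ have independent centered standard exponential coordinates. For an integer $1\le k\le n/e$ put $\ell:=\log(n/k)$ and
\[
f(x):=\frac32\max_{\#A=k}\sum_{i\in A}\min\{x_i,2\ell\}.
\]
Then $f$ is $\frac32\sqrt k$-Lipschitz, $\Pro[f(X)=3k\ell]\ge e^{-k(\ell+2)}$, and
\[
\E f(X+z)\le\tfrac32k\ell+\tfrac78\Lambda^*(z)+Ck\qquad\text{for all }z\in\R^n.
\]
Consequently, the following hold when $k=o(n)$.
\begin{enumerate}
\item[(i)] For $\eps=1/8$ and $b^2=9k/4$, the error in Theorem~\ref{thm:A}(i) must be at least $b^2L(b^2)/C$.
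\item[(ii)] Formula \eqref{eq:local} fails for $s_n=k\ell$ and $F_n=f/s_n$, although $s_nL(s_n)=O(r_n^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Lipschitz bound is clear. Each coordinate exceeds $2\ell$ with probability $\alpha:=e^{-2\ell-1}$, so
\[
\Pro[f(X)=3k\ell]\ge\binom nk\alpha^k(1-\alpha)^n\ge(n\alpha/k)^ke^{-2n\alpha}\ge e^{-k(\ell+2)}.
\]
Next, $\Lambda^*(z)=\sum_i(z_i-\log(1+z_i))$ on $(-1,\infty)^n$, and $\Lambda^*=\infty$ elsewhere. Also,
\[
\E f(X+z)\le\tfrac32k\ell+\tfrac32\sum_i\eta(z_i),\qquad\eta(u):=\E\min\{(X_1+u-\ell)_+,\ell\}.
\]
We have $\eta(u)\le e^{u-\ell}$ for all $u$, and $\eta(u)\le1+u/2$ for $u\ge0$. The second bound gives $\frac32\eta(u)\le\frac78(u-\log(1+u))$ beyond a universal constant $u_0$. The first gives $\eta(u)\le e^{u_0}k/n$ for $u\le u_0$. Summing over $i$ proves the bound on $\E f(X+z)$.

For (i), note that $\log\E e^{f(X)}\ge2k\ell-2k$, while the supremum in the upper bound is at most $\frac32k\ell+Ck$. For (ii), we may take $r_n^2=4k\ell^2/9$. At $y=3$, the left-hand side of \eqref{eq:local} is at most $1$ and the right-hand side is at least $12/7$.
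\end{proof}

\end{document}
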